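\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\He}{\mathrm{He}}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title[Simple spectrum of the fractional supercharge]{Simple spectrum of the fractional supercharge and common zeros of associated Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hermitian supercharge of the fractional supersymmetric oscillator of order $r$ is known to be nondegenerate inside each energy level. We study it on the whole Fock space. For every $r$, only finitely many of its nonzero eigenvalues are multiple. For all sufficiently large $r$, none is multiple, provided that $r$ is odd or the label $j$ of the realization is even. The proof combines a $2$-adic analysis of the associated Hermite polynomials with a count of their common real zeros.
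\end{abstract}
\maketitle

\section{Introduction}
In ordinary supersymmetric quantum mechanics \cite{Wit}, the Hamiltonian is proportional to the square of a Hermitian supercharge, so an eigenvalue of the supercharge determines the energy. In the theories of order $r$ \cite{Kh}, this quadratic relation gives way to a multilinear one. Building on the bosonized supersymmetry of Plyushchay \cite{Pl}, Bouzeffour and Garayev \cite{BG} studied $r$ realizations $(H_j,Q_j)$, $0\le j<r$, of such a theory on the Fock space of one oscillator. They proved that on each $r$-dimensional energy level the eigenvalues of the Hermitian supercharge $Q_j$ are distinct, and are the zeros of an associated Hermite polynomial of Askey and Wimp \cite{AW}. A Dunkl version was given in \cite{BJ}.

These results concern one level at a time. For $r\ge4$ the spectra of different levels spread over overlapping intervals, and $Q_j$ determines the energy only if the corresponding polynomials have no common zero. This is an arithmetic question, and we know of no earlier result on it. It resembles the question of Stieltjes on common zeros of Legendre polynomials, for which a proof was recently given by Deng \cite{De}. For Hermite polynomials the analogous question is settled by Schur's irreducibility theorem \cite{Sch}. Associated Hermite polynomials, however, can be reducible, and in degree four infinitely many pairs of them do share a zero.

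In this paper we prove that, for all sufficiently large $r$, every nonzero eigenvalue of $Q_j$ is simple on the whole Fock space, provided that $r$ is odd or $j$ is even. For every $r$ and $j$ we prove the same statement up to finitely many eigenvalues.

The use of binary digits to describe $2$-adic roots goes back to Wahab's work on Legendre polynomials \cite{Wa}. Kadets and Mangoubi \cite{KM} study shared Legendre roots by $2$-adic interpolation in the degree. In our problem both ends of a Jacobi matrix move, and their interaction has to be controlled. The real part of our argument uses Durand's integral \cite{Du}, which Elbert and Muldoon \cite{EM} applied to zeros of Hermite functions, together with Jarn\'ik's idea of counting lattice points on a curve by the slopes of chords \cite{Ja}. Siegel's theorem is a standard tool for specializations of polynomial families, see \cite{Mu}.

Section 2 recalls the model. In Section 3 we show that, with one explicit exception, a common zero has algebraic degree at least proportional to $r$. In Section 4 we show that there are only $o(r)$ common zeros. Section 5 treats a fixed order and contains the main result, Theorem \ref{main}.

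\section{The fractional supersymmetric oscillator}
Let $\mathcal F$ have the orthonormal basis $|k\rangle$, $k\ge0$, with $a_-|k\rangle=\sqrt k\,|k-1\rangle$. Fix $r\ge2$ and $0\le j<r$, and let $\Pi_j$ project onto the states with $k\equiv j\pmod r$. The supercharges of \cite{BG} are
\[
Q_{j-}=a_-(1-\Pi_j),\qquad Q_{j+}=Q_{j-}^\dagger,\qquad Q_j=\tfrac1{\sqrt2}(Q_{j-}+Q_{j+}).
\]
For $n\ge-1$ let $\mathcal M_n$ be spanned by the states with $nr+j\le k<(n+1)r+j$. The Hamiltonian $H_j$ equals $nr+j+r/2$ on $\mathcal M_n$. The operator $Q_j$ is the self-adjoint direct sum of its restrictions to the $\mathcal M_n$. These are Jacobi matrices, so each has simple spectrum.

\subsection{Associated Hermite polynomials}
We use the monic normalization
\begin{equation}\label{rec}
P_{k+1}(x,c)=xP_k(x,c)-(c+k)P_{k-1}(x,c),\qquad P_{-1}=0,\quad P_0=1,
\end{equation}
and write $\He_k(x)=P_k(x,0)$. The polynomials of \cite{AW} are $H_k(x,c)=2^{k/2}P_k(\sqrt2x,c)$. (The parameter in \cite[Theorem 4.1]{BG} is shifted by one.) We need the known expansion \cite{AW,BG}
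\begin{equation}\label{exp}
P_n(x,c)=\sum_{0\le k\le n/2}\binom{-c}{k}\frac{(n-k)!}{(n-2k)!}\,\He_{n-2k}(x).
\end{equation}

For $c\ge0$ the zeros of $P_r(x,c)$ are real and simple. For an integer $-r<c<0$ we have $P_r(x,c)=P_{-c}(x,c)\He_{c+r}(x)$, and the first factor has nonnegative coefficients, hence no positive zero.

The characteristic polynomial of $\sqrt2Q_j$ on $\mathcal M_n$ is $P_r(x,nr+j)$ for $n\ge0$ and $\He_j(x)$ for $n=-1$. So a multiple eigenvalue $\lambda$ of $Q_j$ gives
\begin{equation}\label{mult}
P_r(\sqrt2\lambda,c)=P_r(\sqrt2\lambda,c')=0,\qquad -r<c<c',\quad c\equiv c'\equiv j\ (\mathrm{mod}\ r).
\end{equation}

Put $y=x^2$, $d=\lfloor r/2\rfloor$ and $P_r(x,c)=x^{r-2d}p_r(y,c)$. For $c\in\Z$, every second coefficient $c+k$ in \eqref{rec} is even. Therefore, modulo $2$,
\begin{equation}\label{mod2}
p_r(y,c)\equiv\begin{cases}y(y-1)^{d-1}&\text{if $r$ is even and $c$ is odd},\\ (y-1)^d&\text{otherwise.}\end{cases}
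\end{equation}

We call integers \emph{sites}, and the set $\{s+1,\dots,t-1\}$ the \emph{chain} $(s,t)$. For $x\neq0$ and $s\le t$ put
\[
W(s,t)=x^{s+1-t}P_{t-s-1}(x,s+1),\qquad B(s,t)=\prod_{s<k\le t}\frac ky .
\]
Then $W(s,t+1)=W(s,t)-(t/y)W(s,t-1)$ for $t>s$. For $s\le t\le u\le w$ we have Euler's continuant identity
\begin{equation}\label{Eu}
W(s,u)W(t,w)-W(s,w)W(t,u)=B(t,u)W(s,t)W(u,w).
\end{equation}
Indeed, both sides satisfy the recurrence in $w$ and vanish at $w=u$, and they agree at $w=u+1$ by induction on $u$.

\section{Dyadic structure of the recurrence}
Let $v$ be the valuation of $\overline{\Q}_2$ with $v(2)=1$, and let $\|n\|$ be the sum of the binary digits of $n$, so that $v(n!)=n-\|n\|$. We fix $y\in\overline\Q_2$ with $v(y-1)>0$.

\subsection{A ring attached to $y$}
Put $E_k=2^k\He_{2k}(x)/(2k)!\in\Q[y]$ and $\phi_b=E_{2^{b-1}}$ for $b\ge1$. Thus $\phi_1=y-1$. The classical linearization formula for Hermite polynomials reads
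\[
E_kE_l=\sum_{n=0}^{2\min(k,l)}\frac{2^n}{n!}\binom{2k+2l-2n}{2k-n}E_{k+l-n},
\]
with coefficients in $\Z_2$. For $k=2^{b-1}>l$ the coefficient of $E_{k+l}$ is odd. By induction, $E_n\in\Z_2[\phi_1,\dots,\phi_b]$ for $n<2^b$. For $k=l=2^{b-1}$ the $n$th coefficient has valuation $\|n\|+\|2^b-n\|$. Hence
\begin{equation}\label{sq}
\phi_b^2\in2(1+u\phi_{b+1})+4\Z_2[\phi_1,\dots,\phi_b]\qquad\text{for some }u\in\Z_2^\times .
\end{equation}

Let $i^2=-1$ and $\varpi=i-1$, so that $v(\varpi)=\frac12$. Put $\delta_b=\max(0,1-v(\phi_b-\varpi))$. Then $\delta_1<1$. As long as $\phi_1,\dots,\phi_b$ are integral, \eqref{sq} gives
\[
(\phi_b-\varpi)(\phi_b+\varpi)\equiv2u(\phi_{b+1}-\varpi)\pmod4 ,
\]
and so $\delta_{b+1}=2\delta_b$. If $\delta_1>0$, we define $m\ge1$ by $\frac12\le\delta_m<1$. If $\delta_1=0$, we take any $m$ with $2^m>r$. In both cases $\phi_1,\dots,\phi_m$ have positive valuation. Set
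\[
N=2^m,\qquad X=\phi_m/2,\qquad A_0=\Z_2[\phi_1,\dots,\phi_m].
\]

The letter $A$ stands for $A_0$; when $v(X)\ge0$ it may also stand for $A_0[X]$. Either ring is a finite $\Z_2$-module, hence complete. Let $\mm$ be the ideal $(2,\phi_1,\dots,\phi_m)$ of $A$. The group $1+\mm$ contains $y$ and $\Z_2^\times$. We write $f\sim g$ if $f=ug$ with $u\in1+\mm$. By \eqref{sq}, $\phi_b^2\sim2$ for $1\le b<m$.

For $0\le b<m$, and for $0\le n<N$ with binary digits $n_b$, define
\begin{gather*}
\rho_b=\phi_1\cdots\phi_b,\qquad \epsilon_b=\phi_{b+1}\cdots\phi_{m-1},\\
\eta_0=1,\qquad \eta_b=2^{2^{b-1}-1}\phi_b\ \ (b\ge1),\qquad\chi(n)=\prod_b\eta_b^{n_b}.
\end{gather*}
Empty products equal $1$. From $\phi_b^2\sim2$ we get
\begin{equation}\label{chi}
\chi(n)^2\sim n!,\quad \frac{\eta_b}{\chi(2^b-1)}\sim\rho_b,\quad\rho_b^2\sim2^b,\quad \Lambda:=\frac{\chi(N-1)}{2^{N/2}}=\frac{\rho_{m-1}}N .
\end{equation}

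The \emph{block} of index $q$ is $[qN,(q+1)N)\cap\Z$, and $\bar s\in[0,N)$ denotes the residue of $s$ modulo $N$. If we translate all sites by $Nh$ with $h$ even, block indices increase by $h$, and a quantity that depends on sites becomes a function of $h$. We call it \emph{regular} if it takes values in $A$ and $f(h)-f(h')\in(h-h')A$ for all even $h,h'$. Regular quantities form a ring, and those with values in $1+\mm$ form a group. We write $f\approx g$ if $f=ug$ with $u$ in this group.

\subsection{Short chains}
The \emph{pieces} of a chain are the maximal intervals of the form $[2^bk,2^b(k+1))\cap\Z$ that it contains. They partition the chain.

\begin{lemma}\label{short}
Let $s<t$. If the chain $(s,t)$ contains no block, then $W(s,t)\approx\prod\eta_b$, with one factor $\eta_b$ for each piece of length $2^b$. If the chain is a block, then $W(s,t)\approx2^{N/2}(X+z)$ with $z$ regular.
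\end{lemma}
\begin{proof}
Chains of length $0$ or $1$ give $W=1$. Suppose the chain is a single piece $[c,c+n)$, with $n=2^b$ and $1\le b\le m$. By \eqref{exp},
\[
W=\frac{n!}{(2y)^{n/2}}\Big(\phi_b-\frac cn\sum_{k=1}^{n/2}\frac{2^k}{k!}E_{n/2-k}\prod_{l=1}^{k-1}\frac{1+c/l}{1-n/l}\Big).
\]
The products are polynomials in $c/n$ over $\Z_2$, and $v(2^k/k!)\ge1$. So $W\approx2^{n/2-1}(\phi_b+2z)$ with $z$ regular. This is the claim for $b=m$. For $b<m$ we use $2/\phi_b\sim\phi_b\in\mm$.

If there are several pieces, we use induction on the length. Let a piece of length $2^b$ end at $u-1$ and the next, of length $2^{b'}$, begin at $u$. By \eqref{Eu},
\[
W(s,t)=W(s,u)W(u-1,t)-(u/y)W(s,u-1)W(u,t).
\]
Deleting an end site from a piece of length $2^b$ leaves pieces of lengths $1,2,\dots,2^{b-1}$. By \eqref{chi}, the ratio of the second term to the first is therefore $\approx u/(\rho_b\rho_{b'})$. If, say, $b\ge b'$, this is $\approx(u/2^b)(\rho_b/\rho_{b'})$, which is regular. It lies in $\mm$ if $b>b'$. It also does if $b=b'$, since maximality of the pieces then forces $u/2^b$ to be even.
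\end{proof}

In particular, for $s,u$ in the blocks $q-1,q$,
\begin{equation}\label{adj}
\begin{gathered}
W(s,u)\approx\chi(N-1-\bar s)\chi(\bar u),\\
B(s,u)\approx(N-1-\bar s)!\,qN\,\bar u!\approx qN\,W(s,u)^2.
\end{gathered}
\end{equation}
For $s,u,t$ in the blocks $q-1,q,q+1$ we put
\begin{equation}\label{kap}
\kappa(s,u,t)=\frac{\Lambda W(s,t)}{W(s,u)W(u,t)}\approx\frac{W(s,t)}{2^{N/2}\chi(N-1-\bar s)\chi(\bar t)} .
\end{equation}

\begin{lemma}\label{move}
Move $t$ to another site of its block, and let $b$ be the position of the highest binary digit that changes. Then $\kappa$ changes by a quantity $\approx(q+1)\epsilon_b$. Moving $s$ in the same way changes $\kappa$ by a quantity $\approx q\epsilon_b$. Moreover $\kappa=u_0X+z$ with $u_0\approx1$ and $z$ regular.
\end{lemma}
\begin{proof}
For $t<t'$, equations \eqref{Eu} and \eqref{adj} give
\[
\kappa(s,u,t)-\kappa(s,u,t')=\frac{\Lambda B(u,t)W(t,t')}{W(u,t)W(u,t')}\approx(q+1)\rho_{m-1}\frac{\chi(\bar t)W(t,t')}{\chi(\bar t')}.
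\]
Let $e,e'$ be the residues of $t,t'$ modulo $2^b$. Then $W(t,t')\approx\chi(2^b-1-e)\chi(e')$ and $\chi(\bar t)/\chi(\bar t')=\chi(e)/(\eta_b\chi(e'))$. So the last fraction in the display is $\approx\chi(2^b-1)/\eta_b\approx1/\rho_b$.

For $s<s'$ the difference is $\pm\Lambda B(s',u)W(s,s')/(W(s,u)W(s',u))$. The same computation applies, with $N-1-\bar s'$ and $N-1-\bar s$ in place of $\bar t$ and $\bar t'$.

The last assertion holds by Lemma \ref{short} when the chain $(s,t)$ is a block. It follows in general by moving $s$ and $t$.
\end{proof}

Next we study
\[
T(\nu)=\frac{W(\nu-N,\nu+N)}{2^{N/2}\chi(N-1)}\approx\kappa(\nu-N,\nu,\nu+N).
\]

\begin{lemma}\label{T}
Let $v(X)\ge0$ and $A=A_0[X]$.
\begin{enumerate}
\item[(a)] For every integer $h$, even or odd, $T(\nu+Nh)-T(\nu)\sim2h$.
\item[(b)] If $\nu,\nu'$ lie in the blocks $q,q+h$, then
\[
T(\nu')=u_0T(\nu)+u_1\epsilon+2hu_2,\qquad u_0,u_1,u_2\in1+\mm,
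\]
where $\epsilon=0$ if $\bar\nu=\bar\nu'$, and $\epsilon$ is one of the $\epsilon_b$ otherwise.
\item[(c)] For each such $\epsilon$ and all $u_1,u_2\in1+\mm$, the element $u_1\epsilon+2u_2$ divides $8$ in $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{exp}, $T(\nu)=\sum_{k<N}\binom{-c}k\gamma_k$, where $c=\nu-N+1$ and
\[
\gamma_k=\frac{(2N-1-k)!}{y^k\,2^{N/2}\chi(N-1)}\cdot\frac{W(-1,2N-1-2k)}{(2N-1-2k)!}.
\]
Let $0\le l<N/2$ and $n=N-1-2l$. By \eqref{chi}, \eqref{adj}, \eqref{kap} and $\kappa\in A$,
\[
\frac{W(-1,n)}{n!}\sim\frac1{\chi(n)},\qquad\frac{W(-1,N+n)}{(N+n)!}\in\frac{2^{1-N/2}}{\chi(n)}A .
\]
Also $\chi(n)\chi(2l)=\chi(N-1)$ and $\chi(2l)\sim l!\,\mu_l$, where $\mu_l=\prod_b\phi_{b+1}^{l_b}$. Hence
\[
\gamma_{N/2+l}\sim\frac{(3N/2-1-l)!\,l!}{2^{N/2}(N-1)!}\,\mu_l,\qquad\gamma_l\in\frac{(2N-1-l)!\,l!}{2^{N-1}(N-1)!}\,A .
\]
Both fractions are $2$-adic units, by $v(k!)=k-\|k\|$. So all $\gamma_k$ lie in $A$, with $\gamma_{N/2}\sim1$ and $\gamma_k\in\mm$ for $k>N/2$.

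For $0<e<N$ we have $\binom{-Nh}e\sim Nh/e$, which lies in $4h\Z_2$ unless $e=N/2$. Vandermonde's identity now gives
\[
T(\nu+Nh)-T(\nu)\equiv\binom{-Nh}{N/2}\sum_{l<N/2}\binom{-c}l\gamma_{N/2+l}\pmod{4hA},
\]
and the sum lies in $1+\mm$.

(b) Let $\nu''=\nu'-Nh$, which lies in the block of $\nu$. If $\nu''\ne\nu$, Lemma \ref{move} shows that
\[
\kappa(\nu''-N,\nu,\nu''+N)-\kappa(\nu-N,\nu,\nu+N)\sim\epsilon_b,
\]
because exactly one of $q,q+1$ is odd. By \eqref{kap} the two terms are $\sim T(\nu'')$ and $\sim T(\nu)$. Now apply (a).

(c) Multiply by $u_1\epsilon-2u_2$. The product $u_1^2\epsilon^2-4u_2^2$ is $\sim1$, $\sim2$ or $\sim4$, unless $\epsilon=\phi_{m-2}\phi_{m-1}$. In that case \eqref{sq}, together with $u_1^2\equiv u_2^2\equiv1$ and $\phi_m\equiv0\pmod{2A}$, gives
\[
\tfrac14(u_1^2\epsilon^2-4u_2^2)\equiv(1+\phi_{m-1})(1+\phi_m)-1\equiv\phi_{m-1}\pmod{2A}.
\]
So the product is $\sim4\phi_{m-1}$, which divides $8$.
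\end{proof}

\subsection{Long chains}
The polynomial $P_r(x,c)$ corresponds to $s=c-1$ and $t=c+r$. Let $s,t$ lie in the blocks $\sigma,\theta$, and suppose $\theta\ge\sigma+2$. We replace each block by one site. Put $\nu_\sigma=s$ and $\nu_\theta=t$. For $\sigma<q<\theta$, let $\nu_q$ be the site of the block $q$ with residue $\bar s$ if $q\le\sigma+6$, and with residue $\bar t$ otherwise. Define
\[
\kappa_q=\kappa(\nu_{q-1},\nu_q,\nu_{q+1}),\qquad\beta_q=\frac{\Lambda^2B(\nu_{q-1},\nu_q)}{W(\nu_{q-1},\nu_q)^2}\approx\frac q2,
\]
and the continuants
\[
D(k,l)=\kappa_lD(k,l-1)-\beta_lD(k,l-2),\qquad D(k,k-1)=1,\quad D(k,k)=\kappa_k.
\]
Identity \eqref{Eu}, applied to $s,\nu_{l-1},\nu_l,\nu_{l+1}$, gives by induction
\[
D(\sigma+1,l)=\Lambda^{l-\sigma}\,W(s,\nu_{l+1})\Big/\prod_{q=\sigma}^lW(\nu_q,\nu_{q+1}).
\]
So $p_r(y,c)=0$ if and only if $D(\sigma+1,\theta-1)=0$.

Now let $k$ be the least even integer above $\sigma$, and $l$ the greatest odd integer below $\theta$. The indices $k,\dots,l$ form $n=(l-k+1)/2\ge0$ pairs. We call the left end \emph{free} if $\sigma$ is even, so that the index $k-1=\sigma+1$ is left over. We call the right end \emph{free} if $\theta$ is odd, so that $l+1=\theta-1$ is left over. The ratios $R_q=D(k,q)/D(k,q-1)$ for even $q$, and $L_q=D(q,l)/D(q+1,l)$ for odd $q$, satisfy $R_k=\kappa_k$, $L_l=\kappa_l$ and
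\begin{equation}\label{RL}
R_{q+2}=\kappa_{q+2}+\frac{\beta_{q+2}R_q}{\beta_{q+1}-\kappa_{q+1}R_q},\qquad
L_{q-2}=\kappa_{q-2}+\frac{\beta_{q-1}L_q}{\beta_q-\kappa_{q-1}L_q}.
\end{equation}
Also $D(k,l)$ is the product of the $n$ factors $\kappa_{q+1}R_q-\beta_{q+1}$. The next proof shows that these factors, and the denominators in \eqref{RL}, do not vanish. At a free end put $U=L_{\sigma+1}$, respectively $V=R_{\theta-1}$. Euler's identity for $D$ gives
\begin{equation}\label{four}
\frac{D(\sigma+1,\theta-1)}{D(k,l)}=1,\ \ U,\ \ V\ \text{ or }\ UV-C,\qquad C=\frac{\beta_k\cdots\beta_{l+1}}{D(k,l)^2},
\end{equation}
according as no end, only the left end, only the right end, or both ends are free.

\begin{proposition}\label{root}
Suppose $p_r(y,c)=0$ with $c\in\Z$. Then $\delta_1>0$, the chain contains a block and has a free end, $v(X)\ge0$, and $[\Q_2(y):\Q_2]\ge N/2$.
\end{proposition}
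\begin{proof}
By Lemma \ref{short} the chain contains a block. Thus $N\le r$, and so $\delta_1>0$.

Suppose $v(X)<0$, and write $o$ for any element of positive valuation. Lemma \ref{move} gives $\kappa_q=X(1+o)$. If $R_q=X(1+o)$, then
\[
2(\beta_{q+1}-\kappa_{q+1}R_q)=(1+o)-2X^2(1+o).
\]
This has valuation at most $0$. Otherwise $2X^2=1+o$, which is impossible because $2X^2+i=(\phi_m-\varpi)(\phi_m+\varpi)/2$ has valuation $1-2\delta_m\le0$. Hence $R_{q+2}=X(1+o)$, and the same induction applies to $L_q$. It follows that $U$ and $V$, when defined, have negative valuation, while $v(C)\ge-n+2n\ge0$. So \eqref{four} does not vanish, a contradiction.

Thus $v(X)\ge0$, and we may take $A=A_0[X]$. By induction all $R_q,L_q$ are regular, and all the factors and denominators above are $\approx\frac12$. By \eqref{four}, some end is free. Finally $v(\phi_m)\ge1$ gives $\delta_m=\frac12$, so $v(y-i)=1-\delta_1=1-1/N$. The ramification index of $\Q_2(y,i)$ is therefore at least $N$.
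\end{proof}

For $v(X)\ge0$ and $A=A_0[X]$, the same induction gives
\begin{equation}\label{RL2}
R_q=\kappa_q+q\,u_qR_{q-2},\quad L_q=\kappa_q+(q+1)u_qL_{q+2},\quad C\approx\frac12\prod_{e=0}^n(k+2e),
\end{equation}
with $u_q\approx1$. In particular $C\in2^nA$, and $C/2^{n-1}$ is regular.

\subsection{The degree of a common zero}
We can now prove our first theorem.

\begin{theorem}\label{deg}
Let $c\ne c'$ be integers, and let $y$ be a common root of $p_r(\cdot,c)$ and $p_r(\cdot,c')$. Then either $[\Q(y):\Q]>r/48$, or $r$ is even, $c$ and $c'$ are odd, and $y$ is an integer divisible by $2^{r/2}$.
\end{theorem}
\begin{proof}
Suppose first that no conjugate of $y$ in $\overline\Q_2$ satisfies $v(y-1)>0$. By \eqref{mod2}, $r$ is even, $c$ and $c'$ are odd, and $y$ has only one conjugate, so $y\in\Z$. The other roots of $p_r(\cdot,c)$ are $2$-adic units, and the product of all the roots is $(c+1)(c+3)\cdots(c+r-1)$. Hence $2^{r/2}$ divides $y$.

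We may now assume $v(y-1)>0$ and $[\Q(y):\Q]\le r/48$, and seek a contradiction. Proposition \ref{root} gives $r\ge24N$, so $n\ge11$ for both chains. We take $A=A_0[X]$. Note that $N$ and $A$ depend only on $y$.

\emph{Step 1: each chain has one active end.} By Lemma \ref{T}(a), $T(t-3N)\equiv T(t-N)\pmod{4A}$, and similarly at the left end. So \eqref{RL2} gives, at a free end,
\begin{equation}\label{UV}
U\equiv uT(s+N),\qquad V\equiv u'T(t-N)\pmod{4A},\qquad u,u'\in1+\mm .
\end{equation}
Call a free end \emph{active} if its quantity $U$ or $V$ lies in $32A$. If only one end is free, its quantity is zero, so it is active.

Suppose both ends are free. The block indices of $s+N$ and $t-N$ have opposite parity. By \eqref{UV} and Lemma \ref{T}(b), there is $u_0\in1+\mm$ such that $z=V-u_0U$ has the form $u_1\epsilon+2u_2$. So $z$ divides $8$. Since $UV=C$, the element $w=u_0U/z$ satisfies
\[
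w(w+1)=u_0C/z^2\in2^{n-6}A\subset32A .
\]
By Hensel's lemma this quadratic equation has a root $w_0\in32A$. Its other root in the field is $-1-w_0$. Thus one of $U,V$ lies in $32A$, and the other is $\sim z$ and has valuation at most $3$.

Let $\nu$ be $s+N$ if the left end is active, and $t-N$ if the right end is active. Define $\nu'$ in the same way for $c'$. By \eqref{UV}, $T(\nu)$ and $T(\nu')$ lie in $4A$.

\emph{Step 2: $c\equiv c'\pmod{2N}$.} Lemma \ref{move}, applied with $A_0$, and $T(\nu)\in4A$ show that $X\in A_0+2A$. So $A/2A$ is generated as a ring by $\phi_1,\dots,\phi_{m-1}$, whose squares vanish in it. It is therefore spanned by their $N/2$ squarefree products. But $A$ is a free $\Z_2$-module of rank $[\Q_2(y):\Q_2]\ge N/2$. Hence these products form a basis of $A/2A$, and no $\epsilon_b$ lies in $2A$.

Lemma \ref{T}(b) now forces $\epsilon=0$ and $h$ even, that is, $\nu'\equiv\nu\pmod{2N}$. The block of $\nu$ is odd for a left end and even for a right end. So the same end is active in both chains, and $c'=c+Nh$ with $h$ even and nonzero. We assume it is the right end. The other case is identical, with $L$ in place of $R$.

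\emph{Step 3: a divided difference.} The second chain, with its sites $\nu_q$, is the translate of the first by $Nh$. Put $\partial f=(f(h)-f(0))/h$, so that $\partial(fg)=f(h)\partial g+g(0)\partial f$.

For $q=\theta-1,\theta-3,\theta-5$ we have $\kappa_q\approx T(\nu_q)$. By Lemma \ref{T}(a), $T(\nu_q)\in4A$ in both chains, and $\partial T(\nu_q)\sim2$. Hence $\kappa_q\in4A$ and $\partial\kappa_q\sim2$. From \eqref{RL2} we obtain in turn
\[
R_{\theta-5}\in2A,\qquad R_{\theta-3}\in4A,\qquad\partial R_{\theta-3}\in2A,\qquad\partial V-\partial\kappa_{\theta-1}\in4A .
\]
Thus $\partial V\sim2$. If only the right end is free, this contradicts $V(0)=V(h)=0$. If both ends are free, then
\[
U(h)\,\partial V=\partial C-V(0)\,\partial U .
\]
The left side has valuation at most $4$, and the right side lies in $32A$. This is again a contradiction.
\end{proof}

\section{The number of common zeros}
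From here on $x$ is real, and the local notation of Section 3 is no longer in force. For integers $\nu\ge0$ put
\[
f_\nu(x)=i^{-\nu}\int_0^\infty t^\nu e^{-t^2/2+ixt}\,dt,\qquad g(x)=\operatorname{Re}f_0(x)=\sqrt{\pi/2}\;e^{-x^2/2}.
\]
Then $f_\nu'=-f_{\nu+1}$, $f_1=xf_0-i$, and $f_{\nu+1}=xf_\nu-\nu f_{\nu-1}$ for $\nu\ge1$. By induction, for $c\ge1$ and $k\ge0$,
\begin{equation}\label{cross}
\operatorname{Re}f_\nu=g\,\He_\nu,\qquad\operatorname{Im}\big(\overline{f_{c-1}}\,f_{c+k}\big)=-(c-1)!\,g\,P_k(x,c).
\end{equation}
With $Y=x^2/4$, Durand's formula \cite{Du} takes the form $|f_{c-1}|^2=(c-1)!\,e^{-x^2/2}M_0(c,Y)$, where
\[
M_k(c,Y)=\int_0^\infty\frac{\tau^k\,e^{-c\tau+2Y\tanh(\tau/2)}}{\sqrt{1-e^{-2\tau}}}\,d\tau .
\]
To verify it, write $|f_{c-1}|^2$ as a double integral over $t,t'$ and pass to the variables $a=t-t'$, $p=tt'$. Express the Jacobian $(a^2+4p)^{-1/2}$ as $(2\pi)^{-1/2}\int_0^\infty w^{-1/2}e^{-w(a^2+4p)/2}dw$. Then integrate in $a$ and $p$, and put $1+2w=e^\tau$.

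Define $\psi(c,Y)=\sqrt{\pi/2}/M_0(c,Y)$ for real $c>0$, and $\psi(c,Y)=0$ for $c\le0$. By \eqref{cross} with $k=0$, we have $(\arg f_{c-1})'=\psi(c,Y)$ for integers $c\ge1$. For an integer $c>-r$ put
\[
\Psi_c=\psi(c+r+1,Y)-\psi(c,Y)>0 .
\]
By \eqref{cross}, the positive zeros of $P_r(x,c)$ are exactly the points $x>0$ where a suitable primitive $\int\Psi_c\,dx$ lies in $\pi\Z$.

\begin{lemma}\label{asy}
Fix $0<\eta<1$.
\begin{enumerate}
\item[(a)] As $c\to\infty$, uniformly for $0\le Y\le(1-\eta)c$,
\[
\partial_c^k\psi=(1+o(1))\,\partial_c^k(c-Y)^{1/2},\qquad k=0,1,2.
\]
\item[(b)] As $Y\to\infty$, uniformly for $0<c\le(1-\eta)Y$, both $\psi/c$ and $\partial_c\psi$ are exponentially small in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substitute $\tau=t/(c-Y)$ and use $0\le\tau-2\tanh(\tau/2)\le\tau^3$. Dominated convergence gives
\[
M_k=(1+o(1))\,2^{-1/2}\,\Gamma(k+\tfrac12)(c-Y)^{-k-1/2}.
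\]
Now use $\partial_c\psi=\psi M_1/M_0$ and $\partial_c^2\psi=\psi\,(2M_1^2/M_0^2-M_2/M_0)$.

(b) Choose $\tau_0>0$ with $2\tanh(\tau_0/2)\ge(1-\eta/2)\tau_0$. The range $\tau\ge\tau_0$ gives $cM_0\ge e^{\eta\tau_0Y/2}$, which settles $\psi/c$. By Jensen's inequality,
\[
\exp\Big(\frac{cM_1}{2M_0}\Big)\le\frac{M_0(c/2,Y)}{M_0(c,Y)}\le e^{2Y}\frac{M_0(c/2,0)}{M_0(c,0)}\le2e^{2Y}.
\]
Hence $0<\partial_c\psi\le(4Y+2)\psi/c$.
\end{proof}

Our second theorem is uniform in both parameters.

\begin{theorem}\label{few}
Let $0<\varepsilon<1$. If $r$ is large enough, then for all integers $-r<c<c'$ the polynomials $P_r(x,c)$ and $P_r(x,c')$ have fewer than $\varepsilon r$ common positive zeros.
\end{theorem}
\begin{proof}
Take a sequence of counterexamples with $r\to\infty$, and put $L=c+r+1$. The polynomial $P_r(x,c)$ has $\lfloor\min(r,L-1)/2\rfloor$ positive zeros, so $L\ge\varepsilon r$. Along a subsequence,
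\[
(r+1)/L\to\ell\in[0,\infty),\qquad(c'-c)/L\to\mu\in[0,\infty].
\]
We use the variable $\xi=Y/L$. Put
\[
G_\mu(\xi)=\ell^{-1}\big[(1+\mu-\xi)^{1/2}-(1+\mu-\ell-\xi)_+^{1/2}\big].
\]
This is to be read as $\frac12(1+\mu-\xi)^{-1/2}$ if $\ell=0$, and as $0$ if $\mu=\infty$. By Lemma \ref{asy},
\[
\frac{\sqrt L}{r+1}\Psi_c\to G_0,\qquad\frac{\sqrt L}{r+1}\Psi_{c'}\to G_\mu,
\]
uniformly on compact subsets of $\Omega=(0,1)\setminus\{1-\ell,\,1+\mu-\ell\}$. When $\ell=0$ or $\mu=\infty$ we use the case $k=1$ and the mean value theorem.

A compact interval $J\subset\Omega$ therefore contains $\frac r\pi\int_JG_0\,\xi^{-1/2}d\xi+o(r)$ positive zeros of $P_r(x,c)$. Moreover
\[
\frac r\pi\int_0^1G_0\,\xi^{-1/2}d\xi=\frac r2\min(1,1/\ell),
\]
which is the total number of positive zeros up to $o(r)$. So for any finite set $Z$, some finite union of compact intervals in $\Omega\setminus Z$ contains all but $\varepsilon r/8$ of these zeros for large $r$.

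Let $\mathcal R$ be the set of fractions $k'/k$ with integers $1\le k,k'\le4/\varepsilon$. We claim that there is a finite set $Z$ such that, on each compact subset of $\Omega\setminus Z$,
\begin{equation}\label{avoid}
\Psi_{c'}/\Psi_c\notin\mathcal R\qquad\text{for large }r.
\end{equation}

If $\mu=\infty$, the ratio tends to $0$.

If $0<\mu<\infty$ and $\rho\in\mathcal R$, then on each component of $\Omega$ the function $G_\mu-\rho G_0$ is algebraic. It is not identically zero, since exactly one of its terms branches at $\xi=1+\mu$. We take for $Z$ the finitely many zeros of these functions.

If $\mu=0$, the ratio tends to $1$, and it remains to exclude the value $1$. We have
\[
\Psi_{c'}-\Psi_c=\int_c^{c'}\big[(\partial_c\psi)(\gamma+r+1,Y)-(\partial_c\psi)(\gamma,Y)\big]\,d\gamma .
\]
For $\xi<1-\ell$ the integrand is negative, by Lemma \ref{asy}(a) with $k=2$. For $\xi>1-\ell$ it is positive, because the first term has order $L^{-1/2}$ and the second is zero or exponentially small. This proves \eqref{avoid}.

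Choose a finite union $K$ of compact intervals in $\Omega\setminus Z$ as above. Consecutive common positive zeros bound at least $\varepsilon r-1$ intervals $I$. On each of them,
\[
\int_I\Psi_c\,dx=\pi k,\qquad\int_I\Psi_{c'}\,dx=\pi k',
\]
with positive integers $k,k'$. The sum of all the $k$ is at most $r/2$, and so is the sum of all the $k'$. Hence at most $\varepsilon r/4$ intervals have $\max(k,k')>4/\varepsilon$. At most $\varepsilon r/4+O(1)$ intervals are not contained in $K$. So some $I\subset K$ has $k'/k\in\mathcal R$. The function $k\Psi_{c'}-k'\Psi_c$ has integral zero over $I$, so it vanishes somewhere in $I$. This contradicts \eqref{avoid}.
\end{proof}

\section{Diagonalization on the whole Fock space}
We first treat a fixed order, using two classical results. By Schur \cite{Sch}, $p_r(y,0)$ is irreducible over $\Q$. By Siegel \cite{Si}, an absolutely irreducible affine curve over $\Q$ with infinitely many integer points has at most two places at infinity.

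\begin{proposition}\label{fixed}
If $r\ge6$, only finitely many pairs of integers $c\ne c'$ give polynomials $p_r(\cdot,c)$ and $p_r(\cdot,c')$ with a common root. If $2\le r\le5$, no such pair satisfies $c\equiv c'\pmod r$.
\end{proposition}
\begin{proof}
Let $r\ge6$ and $\vartheta=\pi/(r+1)$. The polynomial $p_r(y,c)$ has total degree $d$. Its leading form comes from the Chebyshev recurrence and equals $\prod_{k=1}^d(y-\alpha_kc)$, where
\[
\alpha_k=4\sin^2(k\vartheta)\quad(r\text{ odd}),\qquad\alpha_k=4\sin^2\big((k-\tfrac12)\vartheta\big)\quad(r\text{ even}).
\]
Thus $0<\alpha_1<\dots<\alpha_d<4$. The roots in $y$ are series $y_k(c)=\alpha_kc+\cdots\in\mathbb C((1/c))$, and their compositional inverses $c_k(y)$ are the roots in $c$. The resultant in $y$ of our two polynomials is a nonzero constant times $\prod_{k,l}\big(c'-c_k(y_l(c))\big)$.

Suppose there are infinitely many pairs. Then some irreducible factor $F\in\Q[c,c']$ of the resultant, not proportional to $c'-c$, has infinitely many integer zeros. Such a factor is absolutely irreducible. All its roots $c'$ lie in $\mathbb C((1/c))$, so its curve has $\deg_{c'}F$ places over $c=\infty$. By Siegel's theorem, $\deg_{c'}F\le2$.

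Over the function field of this curve, $p_r(y,c)$ and $p_r(y,c')$ have a nonconstant monic common factor $S(y)$. By Schur's theorem $p_r(y,c)$ is irreducible over $\Q(c)$, so the norm of $S$ to $\Q(c)$ is a power of it. Hence $\deg S\ge d/2$, and we can embed the function field in $\mathbb C((1/c))$ so that $y_1(c)$ is a root of $S$.

Then $y_1(c)=y_k(c')$ for some $k$, and $k\ge2$ because $c'\ne c$. So $c'=(\alpha_1/\alpha_k)c+\cdots$. Some $y_l(c)$ with $l\ge d/2$ is also a root of $S$, say $y_l(c)=y_{k'}(c')$. Comparing leading terms gives
\[
\alpha_2\alpha_l/\alpha_1\le\alpha_k\alpha_l/\alpha_1=\alpha_{k'}<4 .
\]
On the other hand, $\frac12(\alpha_2\alpha_l/\alpha_1)^{1/2}$ equals
\begin{align*}
2\cos\vartheta\,\sin(l\vartheta)&\ge2\cos\tfrac\pi8\,\sin\tfrac\pi5>1&&(r\text{ odd}),\\
(1+2\cos\vartheta)\sin\big((l-\tfrac12)\vartheta\big)&\ge(1+2\cos\tfrac\pi7)\sin\tfrac\pi7>1&&(r\text{ even}).
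\end{align*}
This contradiction proves the first statement.

For $r=2,3$ the only root is $c+1$, respectively $2c+3$. For $r=4,5$ put $a=c+r/2$ and $a'=c'+r/2$. Then
\[
p_4=y^2-3ay+a^2-1,\qquad p_5=(y-a)(y-3a)-\tfrac{15}4 .
\]
A common root equals $(a+a')/3$, respectively $3(a+a')/4$. It is a rational algebraic integer, hence an integer. For $r=4$ we get $(c-c')^2=5y^2+4$, which is never divisible by $16$. For $r=5$ the equation $(2y-2a)(2y-6a)=15$ forces $c,c'\in\{-6,-3,-2,1\}$, and these numbers are distinct modulo $5$.
\end{proof}

We now come to the main result.

\begin{theorem}\label{main}
There is an absolute constant $r_0$ such that the following statements hold for $r\ge2$ and $0\le j<r$.
\begin{enumerate}
\item[(i)] Let $r\ge r_0$. If $r$ is odd or $j$ is even, every nonzero eigenvalue of $Q_j$ on $\mathcal F$ is simple. If $r$ is even and $j$ is odd, an eigenvalue $\lambda$ can be multiple only if $\lambda^2$ is an integer divisible by $2^{r/2-1}$.
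\item[(ii)] For every $r$ and $j$, only finitely many eigenvalues of $Q_j$ are multiple. No nonzero eigenvalue is multiple if $r\le5$, or if $r$ is a power of $2$ and $j=0$.
\item[(iii)] Let $r\ge r_0$, and let $0\le c<c'$ be integers, not both odd if $r$ is even. Then $H_r(x,c)$ and $H_r(x,c')$ have no common nonzero zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $r_0$ from Theorem \ref{few} with $\varepsilon=1/48$. Let $r\ge r_0$, and let $x\ne0$ be a common zero of $P_r(x,c)$ and $P_r(x,c')$, where $-r<c<c'$ and $c'>0$. Every conjugate of $y=x^2$ is a common root of $p_r(\cdot,c)$ and $p_r(\cdot,c')$. These conjugates are positive, since $P_r(x,c')$ has only real zeros. So Theorem \ref{few} gives $[\Q(y):\Q]<r/48$. By Theorem \ref{deg}, $r$ is even, $c$ and $c'$ are odd, and $y\in2^{r/2}\Z$. This proves (iii). With \eqref{mult} and $y=2\lambda^2$, it also proves (i).

Part (ii) follows from \eqref{mult} and Proposition \ref{fixed}, except for the powers of $2$. Let $r$ be a power of $2$ and $c=nr$. By \eqref{mod2}, Proposition \ref{root} applies to every root of $p_r(\cdot,c)$. The chain $[nr,(n+1)r)$ contains a block and has a free end only when the block length is $r$. So every root has degree at least $r/2$, and $p_r(y,nr)$ is irreducible. These polynomials are distinct, because the sum of the roots is $(r-1)(c+r/2)$. Hence they are pairwise coprime.
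\end{proof}

Two of the restrictions cannot be dropped. For odd $r$, zero is an eigenvalue of $Q_j$ on every $\mathcal M_n$ with $n\ge0$. Also, (iii) fails for $r=4$: the polynomial $p_4$ vanishes at $y=F_{2k}$, $c=F_{2k\pm2}-2$, where $F_k$ are the Fibonacci numbers. For example, $p_4(21,6)=p_4(21,53)=0$.

\section{Conclusion}
The nondegeneracy found in \cite{BG} inside each energy level extends to the nonzero spectrum on the whole Fock space, for all large orders with $r$ odd or $j$ even. A nonzero value of $Q_j$ then determines the state. In particular $H_j$ is a function of $Q_j$ on the orthogonal complement of $\ker Q_j$, as in ordinary supersymmetry. When $r$ and $j$ are both even, this kernel is trivial by \eqref{mod2}.

The proof of Theorem \ref{few} uses compactness and gives no numerical value for $r_0$. For the remaining orders $6\le r<r_0$, and for even $r\ge6$ with odd $j$, we have proved simplicity only up to finitely many eigenvalues. We do not know whether a multiple nonzero eigenvalue ever occurs.

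\end{document}
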